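\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\ba}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\ot}{\mathop{\rm OT}\nolimits}
\newcommand{\os}{\mathop{\rm OS}\nolimits}
\newcommand{\Tor}{\mathop{\rm Tor}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The Orlik-Terao algebra and the Koszul property]
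{Koszul Orlik-Terao algebras with non-Koszul Orlik-Solomon algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{52C35, 16S37, 13D02, 17B70}
\keywords{Hyperplane arrangement, Koszul algebra, Orlik-Terao algebra, holonomy Lie algebra}

\begin{abstract}
\noindent The Orlik-Solomon and Orlik-Terao algebras of a hyperplane arrangement degenerate to face rings of the same simplicial complex, and both are Koszul when the arrangement is supersolvable. They are also both Koszul for the non-supersolvable parallel connections recently found by Le, Lowen and McCullough. We prove that the two Koszul properties are nevertheless different. In every rank at least three there is an irreducible complex arrangement whose Orlik-Terao algebra is Koszul, and even has a quadratic Gr\"obner basis in suitable coordinates, while its Orlik-Solomon algebra is not Koszul. In rank three the example is the dual Hesse arrangement, whose Orlik-Terao algebra turns out to be a free module over the coordinate ring of the Veronese surface.
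\end{abstract}
\maketitle

\section{Introduction}\label{sec:one}
Let $\A=\{H_1,\ldots,H_d\}$ be a central, essential arrangement in $\C^n$, with $H_i=V(\alpha_i)$. Write $X$ for its complement and $P(\A,t)$ for the Poincar\'e polynomial of $X$. The forms $d\alpha_i/\alpha_i$ generate the Orlik-Solomon algebra $\os(\A)=H^*(X,\C)$, which by \cite{OS} depends only on the intersection lattice $L(\A)$. Discarding the numerators of these forms leads to a commutative ring, which goes back to \cite{ot1}.

\begin{defn}
The \textbf{Orlik-Terao algebra} of $\A$ is
\[
\ot(\A)=\C\Big[\frac{1}{\alpha_1},\ldots,\frac{1}{\alpha_d}\Big],
\]
graded so that each $1/\alpha_i$ has degree one.
\end{defn}

The two algebras have much in common. Each is presented by one relation for every circuit of $\A$. They degenerate to the exterior and the commutative face ring of the broken circuit complex; see \cite{ps} for the commutative case. Terao \cite{ter} proved that
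\begin{equation}\label{terao}
HS(\ot(\A),t)=P\Big(\A,\frac{t}{1-t}\Big).
\end{equation}
On the other hand, the relations of $\ot(\A)$ involve the coefficients of the dependencies among the $\alpha_i$. Schenck and Toh\v aneanu \cite{st} used this to show that the quadratic relations detect $2$-formality, which is not a property of $L(\A)$. It is natural to ask how far the homological behavior of $\ot(\A)$ can depart from that of $\os(\A)$.

\subsection{The Koszul property}
\begin{defn}
A connected graded algebra $R$, generated in degree one, is \textbf{Koszul} if $\Tor_i^R(\C,\C)_j=0$ whenever $i\ne j$. A commutative algebra is \textbf{G-quadratic} if, for some basis of $R_1$ and some monomial order, its defining ideal has a Gr\"obner basis of quadrics.
\end{defn}

G-quadratic algebras are Koszul \cite{PP}. For the Orlik-Solomon algebra the Koszul property has topological content: Papadima and Yuzvinsky \cite{py} showed that it holds exactly when $X$ is a rational $K(\pi,1)$.

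If $\A$ is supersolvable, then $\os(\A)$ is Koszul by Shelton-Yuzvinsky \cite{sy}, and $\ot(\A)$ is Koszul by Denham-Garrousian-Toh\v aneanu \cite{dgt}. Both papers ask about the converse. Affirmative answers would have made the two Koszul properties equivalent, as they are for graphic arrangements, where each amounts to chordality \cite{ss,st,dgt}. Le, Lowen and McCullough \cite{llm} recently showed that both converses fail. However, their Koszul Orlik-Terao algebras, which occur in rank at least five, come from parallel connections whose Orlik-Solomon algebras are Koszul as well. This leaves the question: ``Is $\ot(\A)$ Koszul if and only if $\os(\A)$ is?''

\begin{exm}\label{exm:two}
Consider two arrangements of nine lines in ${\mathbb P}^2$:
\[
{\mathcal S}=V\Big(z\prod_{i=1}^4(x-iz)(y-iz)\Big),\qquad
\D=V\big((y^3-z^3)(z^3-x^3)(x^3-y^3)\big).
\]
The first is supersolvable. The second is the \emph{dual Hesse arrangement}, the reflection arrangement of $G(3,3,3)$. It has twelve triple points and no other singular points. Both arrangements have Poincar\'e polynomial $(1+t)(1+4t)^2$.

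We will see that $\ot(\D)$ is Koszul. By \eqref{terao}, the residue field then has the same betti diagram over $\ot({\mathcal S})$ and over $\ot(\D)$. It consists of a single row, with generating function $(1+t)^3/(1-3t)^2$:
\[
\begin{array}{c|ccccccc}
 &0&1&2&3&4&5&\cdots\\ \hline
0&1&9&48&208&816&3024&\cdots
\end{array}
\]
The Orlik-Solomon algebras of ${\mathcal S}$ and $\D$ are both quadratic and have the same Hilbert series. But the first is Koszul and the second is not.
\end{exm}

Our main result answers the question in every possible rank; arrangements of rank at most two are supersolvable.

\vskip .1in
\noindent{\bf Theorem}: \emph{For every $n\ge 3$ there is an irreducible complex arrangement $\A$ of rank $n$ such that $\ot(\A)$ is G-quadratic, hence Koszul, while $\os(\A)$ is not Koszul. For $n=3$ one may take $\A=\D$. For each $n\ge 4$ there are such arrangements with arbitrarily many hyperplanes.}
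\vskip .1in

In particular, a Koszul Orlik-Terao algebra does not force $X$ to be a rational $K(\pi,1)$. Example~\ref{exm:two} also shows that the graded betti numbers of $\C$ over $\ot(\A)$ do not determine those over $\os(\A)$, so that \eqref{terao} has no analog for Poincar\'e series.

The modular decompositions of \cite{dgt,llm} have parallel forms for the two algebras, so separating them takes a different source of Koszulness. In \S\ref{sec:two} we find one in the geometry of $\D$: the ring $\ot(\D)$ is free over a Veronese ring, and this subring does not come from any subarrangement. In \S\ref{sec:three} we show that the holonomy Lie algebra of $\D$ is too large in degree five for $\os(\D)$ to be Koszul. Higher rank is treated in \S\ref{sec:four}.

The Koszul property for Orlik-Solomon algebras and their relatives is also examined in \cite{lmmp}. If memory serves, the matroid of $\D$ is among the examples tested by computer there, so we claim no priority for the bare fact that $\os(\D)$ is not Koszul. The proof given below does not use a computer.

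\section{The Orlik-Terao algebra and the Veronese surface}\label{sec:two}
We use the following elementary lemma three times.

\begin{lem}\label{ext}
Let $B\subseteq R$ be commutative graded algebras generated in degree one, with $R$ generated over $B$ by $v_1,\ldots,v_m\in R_1$. Let $M$ be a set of quadratic monomials in the $v_i$, and let $N$ be the set of monomials divisible by no member of $M$. Suppose that
\begin{enumerate}
\item every member of $M$ lies in $B_1R_1$;
\item $R$ is a free $B$-module with basis $N$.
\end{enumerate}
If $B$ is G-quadratic, then so is $R$.
\end{lem}
\begin{proof}
Write $B=S/J$, where $J$ has a quadratic Gr\"obner basis for an order $<$. Order the monomials of $S[v_1,\ldots,v_m]$ by comparing their $v$-parts in graded lexicographic order, and breaking ties with $<$. By (1), each member of $M$ is equal in $R$ to a quadric of degree at most one in the $v_i$. It is therefore the initial term of a relation. The monomials outside the ideal generated by $M$ and $in(J)$ are the products of a standard monomial of $J$ with a member of $N$. By (2), these form a basis of $R$. Hence $M$ and $in(J)$ generate the initial ideal of the defining ideal of $R$.
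\end{proof}

Set
\[
f_1=y^3-z^3,\qquad f_2=z^3-x^3,\qquad f_3=x^3-y^3,
\]
so that $\D=V(f_1f_2f_3)$ and
\begin{equation}\label{syz}
f_1+f_2+f_3=0,\qquad x^3f_1+y^3f_2+z^3f_3=0.
\end{equation}
Let $g_1=xf_1$, $g_2=yf_2$, $g_3=zf_3$, and define
\[
b_{ij}=\frac{g_ig_j}{f_1f_2f_3},\qquad
v_1=\frac{x^2}{f_3},\quad v_2=\frac{y^2}{f_1},\quad v_3=\frac{z^2}{f_2}.
\]

\begin{thm}\label{otthm}
The $b_{ij}$ generate a subalgebra $B\subseteq\ot(\D)$ isomorphic to the second Veronese subring of a polynomial ring in three variables, and $\ot(\D)$ is a free $B$-module with basis $1,v_1,v_2,v_3$. Consequently $\ot(\D)$ is G-quadratic.
\end{thm}
\begin{proof}
Put $R=\ot(\D)$. The substitution $x\mapsto y\mapsto z\mapsto x$ permutes all the indices cyclically. The reciprocals of the three linear factors of $f_3$ span the same space as $x^2/f_3$, $xy/f_3$, $y^2/f_3$. These three functions and their cyclic images therefore form a basis of $R_1$. The first identity in \eqref{syz} gives
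\[
b_{12}=\frac{xy}{f_3},\qquad b_{11}=-\frac{x^2}{f_2}-\frac{x^2}{f_3}.
\]
By symmetry, the six $b_{ij}$ and the three $v_i$ also form a basis of $R_1$, and
\[
\frac{x^2}{f_2}=-b_{11}-v_1,\qquad \frac{y^2}{f_3}=-b_{22}-v_2,\qquad \frac{z^2}{f_1}=-b_{33}-v_3.
\]
From $(x^2/f_3)(y^2/f_3)=(xy/f_3)^2$ we obtain
\begin{equation}\label{rel1}
v_1v_2=-b_{12}^2-b_{22}v_1.
\end{equation}
Multiplying the second identity in \eqref{syz} by $x/(f_1f_2f_3)$ yields
\[
\frac{x^2}{f_2}\cdot\frac{x^2}{f_3}+\frac{xy}{f_3}\cdot\frac{y^2}{f_1}+\frac{xz}{f_2}\cdot\frac{z^2}{f_1}=0,
\]
that is,
\begin{equation}\label{rel2}
v_1^2=-b_{11}v_1+b_{12}v_2-b_{13}(b_{33}+v_3).
\end{equation}
By \eqref{rel1}, \eqref{rel2} and their cyclic images, every $v_iv_j$ lies in $B_1R_1$. Hence $1,v_1,v_2,v_3$ generate $R$ as a $B$-module.

Let $W$ be the subring of $\C[T_1,T_2,T_3]$ generated by the $T_iT_j$, which we place in degree one. The assignment $T_iT_j\mapsto b_{ij}$ defines a surjection $W\to B$, so we have a surjection
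\[
W\oplus W(-1)^3\longrightarrow R.
\]
Since $HS(W,t)=(1+3t)/(1-t)^3$, the source has Hilbert series $(1+3t)^2/(1-t)^3$. By \eqref{terao}, so does $R$. The map is thus an isomorphism, which proves the first statement.

Finally, $B\simeq W$ is free over the polynomial ring $\C[b_{11},b_{22},b_{33}]$, with basis $1,b_{12},b_{13},b_{23}$. Its relations are $b_{12}^2=b_{11}b_{22}$, $b_{12}b_{13}=b_{11}b_{23}$, and their cyclic images. Lemma~\ref{ext} shows that $B$ is G-quadratic, and a second application gives the same for $R$.
\end{proof}

\begin{rmk}
The choice of $B$ has a geometric explanation. Blow up the singular points $p$ of a line arrangement, with exceptional curves $E_p$ and multiplicities $m_p$, and let $L$ be the class of a line. As in \cite{s}, the generators of the Orlik-Terao algebra are sections of $(d-1)L-\sum(m_p-1)E_p$. For $\D$ this divisor is $2(4L-\sum E_p)$, and $g_1,g_2,g_3$ are the well-known quartics through the twelve points. So it is the divisibility of this class by two that produces the Veronese ring.
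\end{rmk}

\section{The holonomy Lie algebra}\label{sec:three}
Let $\omega$ be a primitive cube root of unity. Label the lines $x-\omega^ky$, $y-\omega^kz$, $z-\omega^kx$ of $\D$ by the points $(k,0)$, $(k,1)$, $(k,2)$ of $\F_3^2$. Three distinct lines of $\D$ are concurrent exactly when their labels sum to zero, that is, when the labels form an affine line. So the group
\[
G=\F_3^2\rtimes SL_2(\F_3),\qquad |G|=216,
\]
acts on $L(\D)$ and on $A=\os(\D)$.

The holonomy Lie algebra $\h$ has generators $\theta_v$ of degree one, for $v\in\F_3^2$, and relations
\begin{equation}\label{hol}
[\theta_v,\ \theta_v+\theta_{v+\delta}+\theta_{v-\delta}]=0,\qquad \delta\neq0.
\end{equation}
Its enveloping algebra $U(\h)$ is the quadratic dual of $A$; see \cite{k,sy}.

We fix the following notation in $\F_3^2$, with indices taken modulo $3$:
\[
a=(1,0),\qquad b_k=(k,1),\qquad \ba=-a,\qquad \bb_k=-b_k.
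\]
Let $u(i,j)=(i+j,j)$ and $\sigma(i,j)=(-j,i)$. Then $u$ generates the stabilizer of $a$ in $SL_2(\F_3)$, and $ub_k=b_{k+1}$. Also $\sigma^2=-1$, and
\[
\sigma^{-1}:\quad a\mapsto\bb_0,\qquad b_0\mapsto a,\qquad b_1\mapsto\bb_2,\qquad b_2\mapsto b_1.
\]
Let $\rho=\C^3$ be the tetrahedral representation of $SL_2(\F_3)/\{\pm1\}\simeq A_4$, viewed as a representation of $G$. In a suitable basis,
\[
u(w_0,w_1,w_2)=(w_2,w_0,w_1),\qquad \sigma(w_0,w_1,w_2)=(w_0,-w_1,-w_2).
\]
We write $\one=(1,1,1)$. Our strategy is to compare the multiplicity of $\rho$ in $\h_5$ with the value that Koszulness would dictate.

\subsection{The predicted multiplicity}
\begin{prop}\label{predict}
If $A$ is Koszul, then $\dim\Hom_G(\h_5,\rho)=5$.
\end{prop}
\begin{proof}
For $\gamma\in G$ put $P_\gamma(t)=\sum_i\tr(\gamma|A_i)t^i$. If $A$ is Koszul, then the Koszul complex $U(\h)\otimes A_\bullet^*$ is a $G$-equivariant resolution of $\C$ \cite[Ch.~2]{PP}. Taking traces and using the Poincar\'e-Birkhoff-Witt theorem gives
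\[
-\log P_\gamma(-t)=\sum_{k,m\ge1}\frac{\tr(\gamma^m|\h_k)}{m}\,t^{km}.
\]
So if $P_\gamma(t)=\prod(1+\lambda_it)$, then
\begin{equation}\label{trace}
5\tr(\gamma|\h_5)=\sum\lambda_i^5-\tr(\gamma^5|\h_1).
\end{equation}

The trace of $\gamma$ on $A_1$, and on $\h_1$, is its number of fixed points in $\F_3^2$. The space $A_2$ is a direct sum over the twelve affine lines. The Orlik-Solomon differential $\partial$ identifies each summand with the vectors of sum zero in the permutation module on that line. Hence an invariant line carrying $j$ fixed points contributes $j-1$ to the trace. The trace on $A_3$ is then determined by $P_\gamma(-1)=0$, which holds because $(A,\partial)$ is exact.

The character of $\rho$ vanishes on $\gamma$ unless its linear part is $\pm1$ or has order four. For these elements, \eqref{trace} gives:
\[
\begin{array}{l|c|c|c|c}
\gamma&\text{number}&P_\gamma(t)&\tr(\gamma|\h_5)&\tr(\gamma|\rho)\\ \hline
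\text{identity}&1&(1+t)(1+4t)^2&408&3\\
\text{nonzero translation}&8&(1+t)^2(1-2t)&-6&3\\
\text{linear part }-1&9&1+t&0&3\\
\text{linear part of order }4&54&1+t&0&-1
\end{array}
\]
The multiplicity is $3(408-8\cdot6)/216=5$.
\end{proof}

\subsection{Degrees two and three}
We diagonalize the translations by setting
\[
x_\xi=\sum_v\omega^{\det(\xi,v)}\theta_v,\qquad \xi\in\F_3^2.
\]
Then $\gamma x_\xi=x_{\gamma\xi}$ for $\gamma\in SL_2(\F_3)$. Giving $x_\xi$ \emph{weight} $\xi$ defines a grading by $\F_3^2$, denoted by a superscript, and translations act trivially in weight zero. When a determinant occurs as a coefficient, we read it as $0$, $1$ or $-1$ in $\C$.

\begin{lem}\label{fourier}
We have $\h=\C x_0\times\g$, where $\g$ is generated by the $x_\xi$ with $\xi\ne0$. The defining relations of $\g$ say that for linearly independent $\xi,\eta$,
\[
[x_\xi,x_\eta]=\det(\xi,\eta)\,y_{\xi+\eta},
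\]
where $y_\lambda$ depends only on $\lambda$.
\end{lem}
\begin{proof}
By Fourier inversion, the left side of \eqref{hol} is
\[
\frac1{27}\sum_\lambda\omega^{-\det(\lambda,v)}\sum_{\eta\in\F_3\delta}[x_{\lambda-\eta},x_\eta].
\]
So the relations amount to the vanishing of all the inner sums. Adding these sums over the four subspaces $\F_3\delta$ gives $3[x_\lambda,x_0]=0$, so $x_0$ is central. What remains is
\[
[x_{\lambda-\delta},x_\delta]+[x_{\lambda+\delta},x_{-\delta}]=0,
\]
which is vacuous if $\lambda\in\F_3\delta$. Each $\lambda\ne0$ is the sum of exactly three unordered independent pairs $\{\xi,\eta\}$. The three subspaces $\F_3\delta$ not containing $\lambda$ give the three equalities among the corresponding elements $\det(\xi,\eta)[x_\xi,x_\eta]$.
\end{proof}

Put $z_\nu=[x_\nu,x_{-\nu}]=-z_{-\nu}$. The eight $y_\lambda$, together with $z_a,z_{b_0},z_{b_1},z_{b_2}$, form a basis of $\g_2$. Since $\g$ has generators in degree one and relations in degree two, its homology groups $H_1$ and $H_2$ vanish in degrees $k\geq3$. Therefore
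\begin{equation}\label{ce}
(\Lambda^3\g)_k\longrightarrow(\Lambda^2\g)_k\longrightarrow\g_k\longrightarrow0
\quad\text{is exact for }k\ge3.
\end{equation}
In other words, we may define a linear map on $\g_k$ by prescribing it on brackets of basis elements of lower degree, provided that we check the Jacobi identity.

For nonzero $\xi,\mu,\lambda$ write
\[
\pr{\xi}{\mu}=[x_\xi,y_\mu],\qquad P_\lambda=\pr{-\lambda}{-\lambda},\qquad Q_\lambda=[x_\lambda,z_\lambda].
\]
Both $P_\lambda$ and $Q_\lambda$ have weight $\lambda$.

\begin{lem}\label{deg3}
We have $\g_3^0=0$. For $\lambda\ne0$, the space $\g_3^\lambda$ is spanned by the $[x_\lambda,z_\nu]$ and the $\pr\xi\mu$ with $\xi+\mu=\lambda$. A complete set of relations is
\begin{align}
[x_\lambda,z_\nu]&=-\det(\lambda,\nu)\big(\pr{\nu}{\lambda-\nu}+\pr{-\nu}{\lambda+\nu}\big)
&&(\lambda,\nu\text{ independent}),\label{zrel}\\
P_\lambda&=\pr\xi\mu+\pr{\xi-\mu}{-\mu}
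&&(\xi,\mu\text{ independent}).\label{yrel}
\end{align}
Thus $\g_3^\lambda$ has a basis consisting of $P_\lambda$, $Q_\lambda$, and one term from the right side of each of the three relations \eqref{yrel}.
\end{lem}
\begin{proof}
We apply \eqref{ce}. The triples of distinct nonzero vectors with sum $\lambda\neq0$ are the three triples $\{\lambda,\nu,-\nu\}$ and the three triples $\{-\lambda,\xi,-\lambda-\xi\}$. Their Jacobi identities are \eqref{zrel} and \eqref{yrel}.

The space $\g_3^0$ is spanned by the elements $w_\xi=\pr{\xi}{-\xi}$. The Jacobi identities say that these sum to zero along every affine line missing the origin. Using the two such lines parallel to $\xi$, we see that the $w_\eta$ with $\eta\notin\F_3\xi$ sum to zero. Adding the relations for the three such lines through $\xi$ then gives $3w_\xi=0$.
\end{proof}

\subsection{Degree four}
Let $m_0,m_1,m_2,c,h,e$ be arbitrary complex numbers, and put
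\[
\varepsilon=m_0+m_1-8m_2+3c.
\]
Define vectors in $\rho$ by $s_3=r_2=\varepsilon\one$, $r_3=e\one$, and
\[
\begin{array}{l@{\ =\ (\,}l@{\quad}l@{\quad}l@{\,)}}
s_1&-c,&c,&2m_2-c\\
s_2&c+m_0-m_1,&c+m_1-m_2,&c+m_2-m_0\\
r_1&h,&-h+m_1-7m_2+2c,&h+m_0+m_1-2m_2\\[3pt]
p_1&c,&-c,&c-2m_2\\
p_2&-m_0,&2m_2-m_1,&m_2-2c\\
p_3&h+2m_2-c,&-h+m_1-7m_2+c,&h+m_0+m_1-2m_2+c\\
p_4&c-m_2,&m_2-c,&-c-m_2\\
p_5&h-m_0+7m_2+2c,&-h-3m_0+5m_2-2c,&h+m_0-2m_1+3m_2\\[3pt]
q_1&-c,&c-2m_2,&c\\
q_2&c-m_1,&c+m_2,&2m_2-m_0-c\\
q_3&-h-4m_2+2c,&-h+m_0+m_1-8m_2+2c,&h+m_0-m_2+2c\\
q_4&-m_2,&2c-m_2,&m_2\\
q_5&h+m_1-m_2+5c,&h+2m_0-m_1+3m_2-c,&-h+3m_1-11m_2+3c
\end{array}
\]

\begin{lem}\label{deg4}
There is a linear map $\Phi:\g_4^a\to\rho$, commuting with $u$, which takes the following values:
\[
\begin{array}{c|ccccc}
w&\pr{a}{\bb_0}&\pr{\bb_0}{a}&\pr{\ba}{\bb_1}&P_{\bb_2}&Q_{\bb_2}\\
\Phi[x_{b_0},w]&p_1&p_2&p_3&p_4&p_5\\[2pt] \hline
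w&\pr{a}{b_0}&\pr{b_0}{a}&\pr{\ba}{b_2}&P_{b_1}&Q_{b_1}\\
\Phi[x_{\bb_0},w]&q_1&q_2&q_3&q_4&q_5\\[2pt] \hline
w&\pr{b_0}{\bb_1}&P_{\ba}&Q_{\ba}\\
\Phi[x_{\ba},w]&r_1&r_2&r_3
\end{array}
\]
\[
\Phi[y_{b_1},y_{\bb_0}]=s_1,\qquad \Phi[y_a,z_{b_0}]=s_2,\qquad \Phi[y_a,z_a]=s_3.
\]
\end{lem}
\begin{proof}
By Lemma~\ref{deg3}, the listed brackets represent the $u$-orbits in a basis of $(\Lambda^2\g)_4^a$. Those fixed by $u$ are sent to multiples of $\one$. So the data define an equivariant map on $(\Lambda^2\g)_4^a$. By \eqref{yrel}, its values on the remaining brackets are as follows:
\[
\begin{array}{c|ccc}
w&\pr{b_1}{b_0}&\pr{\bb_1}{\ba}&\pr{b_0}{b_1}\\
\Phi[x_{b_0},w]&p_4-p_1&p_4-p_2&p_4-p_3\\[2pt] \hline
w&\pr{\bb_2}{\bb_0}&\pr{b_2}{\ba}&\pr{\bb_0}{\bb_2}\\
\Phi[x_{\bb_0},w]&q_4-q_1&q_4-q_2&q_4-q_3
\end{array}
\]
and $\Phi[x_{\ba},\pr{\bb_2}{b_1}]=r_2-r_1$.

By \eqref{ce}, it remains to check that
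\[
\Phi[[x_\xi,x_\eta],w]=\Phi[x_\xi,[x_\eta,w]]-\Phi[x_\eta,[x_\xi,w]]
\]
for each basis element $w\in\g_2$ of weight $a-\xi-\eta$. There are $21$ cases with $\xi+\eta\ne0,a$, four with $\xi+\eta=0$, and twelve with $\xi+\eta=a$. They fall into thirteen orbits under $u$. The table lists a representative of each orbit, together with the resulting identity.
\[
\begin{array}{ccc|rcl}
\xi&\eta&w&\\ \hline
b_0&\bb_1&y_{\ba}&0&=&(p_4-p_2)-u(q_4-q_2)\\
a&b_2&y_{\bb_2}&u^2s_1&=&-u^2p_1\\
\ba&b_1&y_{\bb_2}&-u^2s_1&=&ur_1-up_3\\
\bb_1&\bb_2&y_{\bb_2}&-u^2s_1&=&uq_4-u^2(q_4-q_1)\\
a&\bb_1&y_{b_1}&s_1&=&-uq_1\\
\ba&\bb_2&y_{b_1}&-s_1&=&(r_2-r_1)-u^2q_3\\
b_1&b_2&y_{b_1}&s_1&=&u(p_4-p_1)-u^2p_4\\ \hline
b_0&\bb_0&y_a&-s_2&=&p_2-q_2\\
a&\ba&y_a&-s_3&=&-r_2\\ \hline
b_1&\bb_0&z_a&-s_3&=&-u(p_1+p_3)-(q_1+q_3)\\
b_1&\bb_0&z_{b_0}&-s_2&=&-up_5+(q_2+q_4-q_3)\\
b_1&\bb_0&z_{b_1}&-us_2&=&-u(p_2+p_4-p_3)-q_5\\
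b_1&\bb_0&z_{b_2}&-u^2s_2&=&u(2p_4-p_1-p_2)-(2q_4-q_1-q_2)
\end{array}
\]
Each entry is found by shifting indices with a power of $u$ until a tabulated bracket appears. For instance, in the third row $[x_{\ba},x_{b_1}]=-y_{b_0}$, and
\[
\Phi[y_{b_0},y_{\bb_2}]=u^2s_1,\qquad
\Phi[x_{\ba},\pr{b_1}{\bb_2}]=ur_1,\qquad
\Phi[x_{b_1},\pr{\ba}{\bb_2}]=up_3.
\]
The second, fifth and ninth rows use $\g_3^0=0$. The last four rows use $[x_{b_1},x_{\bb_0}]=-y_a$ and \eqref{zrel}; in the first of them, for example,
\[
[x_{\bb_0},z_a]=-\pr{a}{\bb_1}-\pr{\ba}{\bb_2},\qquad [x_{b_1},z_a]=\pr{a}{b_0}+\pr{\ba}{b_2}.
\]
Substituting the vectors defined above verifies all thirteen identities.
\end{proof}

\subsection{Degree five}
\begin{prop}\label{actual}
$\dim\Hom_G(\h_5,\rho)\ge6$.
\end{prop}
\begin{proof}
Keep the six parameters of the previous subsection, and set
\[
m=(m_0,m_1,m_2),\qquad m'=c\one-u^2m=(c-m_1,\ c-m_2,\ c-m_0).
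\]
By Lemma~\ref{deg3}, there is a map $\Psi:\g_3^a\to\rho$, commuting with $u$, such that
\[
\Psi\pr{b_k}{\bb_{k-1}}=u^km,\qquad \Psi(P_a)=c\one,\qquad \Psi(Q_a)=-\varepsilon\one.
\]
Relation \eqref{yrel} gives $\Psi\pr{\bb_0}{b_1}=m'$.

Since $\g_3^0=0$, the space $(\Lambda^2\g)_5^0$ is the direct sum of the spaces $x_{-\lambda}\otimes\g_4^\lambda$ and $y_{-\lambda}\otimes\g_3^\lambda$ for $\lambda\ne0$. The group $SL_2(\F_3)$ is transitive on these $\lambda$, and $u$ generates the stabilizer of $a$. So there is a unique $G$-equivariant map $f:(\Lambda^2\g)_5\to\rho$ which vanishes in nonzero weights and satisfies
\[
f[x_{\ba},w]=\Phi(w),\qquad f[y_{\ba},w]=\Psi(w).
\]
We show that $f$ descends to $\g_5=\h_5$. By \eqref{ce}, we must check the Jacobi identity on triples of total weight zero and degrees $(1,1,3)$ or $(1,2,2)$.

First take a triple $x_\xi,x_\eta,w$ with $w\in\g_3$. If $\xi+\eta=0$, then $w=0$. Otherwise, by transitivity on unordered independent pairs, we may assume that $\xi=\ba$, $\eta=\bb_0$ and $w\in\g_3^{b_1}$. Now $[x_{\ba},x_{\bb_0}]=y_{\bb_1}$, while $\bb_1=u\sigma\ba$ and $\bb_0=\sigma\ba$. So the identity to be checked is
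\[
u\sigma\,\Psi(\sigma^{-1}u^{-1}w)=\Phi[x_{\bb_0},w]-\sigma\,\Phi[x_{b_0},\sigma^{-1}w].
\]
The next table writes this out on a basis of $\g_3^{b_1}$. Its last column is the value of both sides.
\[
\begin{array}{c|rcl|c}
w&&&&\\ \hline
\pr{a}{b_0}&u\sigma m'&=&q_1-\sigma p_2&(m_0-c,\ c-m_1,\ m_2-c)\\
\pr{b_0}{a}&u\sigma um&=&q_2-\sigma p_1&(-m_1,\ m_2,\ -m_0)\\
\pr{\ba}{b_2}&u\sigma m&=&q_3-\sigma(p_4-p_3)&(-m_2,\ m_0,\ -m_1)\\
P_{b_1}&c\,u\sigma\one&=&q_4-\sigma p_4&(-c,\ c,\ -c)\\
Q_{b_1}&-\varepsilon\,u\sigma\one&=&q_5-\sigma p_5&(\varepsilon,\ -\varepsilon,\ \varepsilon)
\end{array}
\]

Next take a triple $x_\xi,w,w'$ with $w,w'\in\g_2$. We may assume that $\xi=\ba$, and must check that
\[
\Phi[w,w']=f[[x_{\ba},w],w']+f[w,[x_{\ba},w']].
\]
Up to the action of $u$ there are three cases. In each we use that $-1\in SL_2(\F_3)$ acts trivially on $\rho$.

For $(w,w')=(y_a,z_{b_0})$, the first term on the right vanishes because $\g_3^0=0$. By \eqref{zrel}, the second is
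\[
\Psi[x_a,z_{\bb_0}]=\Psi\big(\pr{b_0}{\bb_2}+\pr{\bb_0}{b_1}\big)=m+m'=s_2.
\]
For $(w,w')=(y_a,z_a)$, the right side is similarly
\[
\Psi[x_a,z_{\ba}]=-\Psi(Q_a)=\varepsilon\one=s_3.
\]
For $(w,w')=(y_{b_1},y_{\bb_0})$, the right side is
\[
-f[y_{\bb_0},\pr{\ba}{b_1}]+f[y_{\bb_1},\pr{a}{b_0}]=-\sigma m+u\sigma m'=s_1.
\]
In all three cases this agrees with $\Phi[w,w']$.

Thus $f\in\Hom_G(\h_5,\rho)$. It depends linearly on the six parameters, and they can be read off from its values $m$, $c\one$, $r_1$ and $r_3$. This gives a six-dimensional space of maps.
\end{proof}

Propositions~\ref{predict} and~\ref{actual} together prove the following.

\begin{thm}\label{osthm}
The Orlik-Solomon algebra of $\D$ is not Koszul.
\end{thm}

\begin{rmk}
The failure is not visible in the relations, since $\os(\D)$ is quadratic. Indeed, $\g_1,\g_2,\g_3$ have dimensions $8,12,40$, so $U(\g)$ has dimensions $8,48,256$ in degrees $1,2,3$. For any quadratic algebra $U$, the identity $HS(U,t)HS(U^!,-t)=1$ holds modulo $t^4$. So $U(\g)^!$ has dimension $256-8\cdot48+16\cdot8=0$ in degree three. The quadratic closure of $\os(\D)$ therefore has Hilbert series $(1+t)(1+8t+16t^2)=P(\D,t)$.
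\end{rmk}

\section{Higher rank}\label{sec:four}
To pass to higher rank we use parallel connections, as in \cite{llm}. Let $\alpha=x-y$. For $n\geq3$ and $k\geq2$, let $\D_{n,k}$ be the arrangement in $\C^n$, with coordinates $x,y,z,w_4,\ldots,w_n$, consisting of the hyperplanes of $\D$ and the hyperplanes
\[
w_i=j\alpha,\qquad 4\le i\le n,\quad 1\le j\le k.
\]
Each new hyperplane lies in a circuit of size three with $V(\alpha)$. So $\D_{n,k}$ is irreducible of rank $n$, and it has $9+(n-3)k$ hyperplanes. The next statement completes the proof of the main theorem.

\begin{cor}
The algebra $\ot(\D_{n,k})$ is G-quadratic, and $\os(\D_{n,k})$ is not Koszul.
\end{cor}
\begin{proof}
For the first claim we use induction on $n$; the case $n=3$ is Theorem~\ref{otthm}. For $n>3$, the ring $\ot(\D_{n,k})$ is generated over $B=\ot(\D_{n-1,k})$ by the elements $v_j=1/(w_n-j\alpha)$. These satisfy
\[
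v_iv_j=\frac{1}{i-j}\cdot\frac1\alpha\,(v_i-v_j),\qquad i\ne j.
\]
Hence $1$ and the powers of the $v_j$ span $\ot(\D_{n,k})$ over $B$. They are linearly independent over $B$, by uniqueness of partial fractions in $w_n$. Lemma~\ref{ext} now applies with $M=\{v_iv_j\mid i<j\}$.

For the second claim, note that $\D$ is the localization of $\D_{n,k}$ at the flat $x=y=z=0$. Sending the generators of all the new hyperplanes to zero gives an algebra retraction $\os(\D_{n,k})\to\os(\D)$. So $\Tor^{\os(\D)}(\C,\C)$ is a bigraded direct summand of $\Tor^{\os(\D_{n,k})}(\C,\C)$, and Theorem~\ref{osthm} finishes the proof.
\end{proof}

\begin{rmk}
We have disproved only one of the two implications. We do not know whether a Koszul Orlik-Solomon algebra forces the Orlik-Terao algebra to be Koszul, nor whether Koszulness of $\ot(\A)$ is determined by $L(\A)$. The argument of \S\ref{sec:two} also says nothing about the Artinian Orlik-Terao algebra of $\D$.
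\end{rmk}

\end{document}
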